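\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\bg{{\mathbf g}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Powers of Gauss sums in fields of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Gauss sum of order $m$ over $\F_{p^f}$, where $f$ is the order of $p$ modulo $m$, and let $e$ be the least degree of a number field containing a nonzero power of it. Momihara proved that for $e=2$ and fixed $f$ only finitely many $m$ occur. He asked whether this holds for $e>2$, and what the structure of $(\Z/m\Z)^\times/\langle p\rangle$ is for $e=2$.

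In this paper, we answer both questions. We find the exact maximum of $\phi(m)/f$ for each possible degree $e>1$ and each number of prime divisors of $m$. In particular, $m\ll_\varepsilon(ef)^{1+\varepsilon}$. We also show that for $e>1$ the stabilizer in $(\Z/m\Z)^\times/\langle p\rangle$ of the ideal of the Gauss sum is, up to an elementary abelian $2$-group, one of exactly seven groups. For $e=2$ we list all the groups $(\Z/m\Z)^\times/\langle p\rangle$ that occur.
\end{abstract}

\maketitle

\section{Introduction}
Let $m>1$ be an integer, $p$ a prime not dividing $m$, and $f$ the order of $p$ modulo $m$. Put $q=p^f$ and $\zeta_n=\exp(2\pi i/n)$. To a multiplicative character $\eta_m$ of $\F_q$ of order $m$ is attached the {\it Gauss sum}
\[
G_q(\eta_m)=\sum_{x\in\F_q^\ast}\eta_m(x)\zeta_p^{\Tr_{q/p}(x)}.
\]
Among the number fields containing some nonzero integral power of $G_q(\eta_m)$ there is a smallest one, say $F$ (see Proposition~\ref{prop:field}). It depends only on $(m,p)$, and we call $e=[F:\Q]$ the {\it degree} of $(m,p)$. The degree is $1$ or even.

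Gauss sums with $e=1$ are called {\it pure}. They include the semi-primitive ones, for which $-1$ is a power of $p$ modulo $m$, and further families due to Evans~\cite{E81}. Aoki~\cite{A04} characterized purity by means of Dirichlet characters, and showed that for each $f$ only finitely many $m$ give pure sums that are not semi-primitive. When $\langle p\rangle$ has index $2$ in $(\Z/m\Z)^\times$ we have $e\le2$, and the sums have been evaluated completely~\cite{YX10}. The case where $(\Z/m\Z)^\times/\langle p\rangle$ is an elementary abelian $2$-group was treated in~\cite{A10}.

Momihara~\cite{M} began the general study of the case $e=2$. He extended Aoki's criterion to it and proved the following.
\begin{theorem}{\em (\cite[Theorem~1.7]{M})}\label{thm:M}
For given $f$, only finitely many $m$ occur in pairs $(m,p)$ of degree $2$.
\end{theorem}
The bound for $m$ that comes out of his proof is very large. For odd $f$ he showed that $m$ divides $8(2^{4f}-1)$. He asked whether Theorem~\ref{thm:M} holds for $e>2$, what the structure of $(\Z/m\Z)^\times/\langle p\rangle$ is for $e=2$, and what the sharp bound for $m$ is when $e=2$ and $f$ is even \cite[Problems~6.1--6.3]{M}. In all his examples of degree $2$ the index $\phi(m)/f$ is a power of $2$, but this too was left open in general.

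This paper has three main results. Throughout, $r$ denotes the number of distinct prime divisors of $m$. First, we extend Theorem~\ref{thm:M} to all degrees, with an optimal bound.
\begin{theorem}\label{thm:bound}
If $(m,p)$ has degree $e>1$, then
\[
\frac{\phi(m)}{f}\le
\begin{cases}
2^{r+1}&\text{if $e=2$ and $r\ge2$,}\\
2^{r-1}e&\text{otherwise.}
\end{cases}
\]
For every even $e\ge2$ and every $r\ge1$, equality holds for some pair $(m,p)$.
\end{theorem}
Since $\phi(m)/2^r\gg_\varepsilon m^{1-\varepsilon}$, and since equality is reached with $r$ arbitrarily large, we obtain the following.
\begin{corollary}\label{cor:finite}
For every $\varepsilon>0$ there is an effective constant $c_\varepsilon$ such that $m\le c_\varepsilon(ef)^{1+\varepsilon}$ whenever $e>1$. In particular, only finitely many $m$ occur for given $e>1$ and $f$. On the other hand, $m/f$ is unbounded for each fixed even $e$.
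\end{corollary}

Second, we determine how far $F$ can be from the decomposition field of $p$ in $\Q(\zeta_m)$. The latter field contains $F$, and its Galois group over $\Q$ is
\[
\Gamma=(\Z/m\Z)^\times/\langle p\rangle.
\]
Let $W$ be the subgroup of $\Gamma$ fixing $F$. We write $C_n$ for a cyclic group of order $n$, and $A^2$ for the group of squares of an abelian group $A$.
\begin{theorem}\label{thm:W}
If $e>1$, then $W^2$ is isomorphic to one of
\[
1,\quad C_2,\quad C_3,\quad C_4,\quad C_2\times C_2,\quad C_8,\quad C_2\times C_4.
\]
All seven groups occur.
\end{theorem}
Thus, if $G_q(\eta_m)$ is not pure, $\gcd(a,m)=1$ and $G_q(\eta_m^a)/G_q(\eta_m)$ is a root of unity, then $a^{16}$ or $a^6$ is a power of $p$ modulo $m$. For the related question of when two Gauss sums are equal, see~\cite{ADKT}.

Third, we solve the structure problem in the quadratic case.
\begin{theorem}\label{thm:quad}
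A group is isomorphic to $(\Z/m\Z)^\times/\langle p\rangle$ for some pair $(m,p)$ of degree $2$ if and only if it is isomorphic to $(\Z/2\Z)^t\times\Delta$, where $t\ge1$ and $\Delta$ is one of
\[
1,\quad C_4,\quad C_8,\quad C_{16},\quad C_4\times C_4,\quad C_4\times C_8.
\]
Moreover, $\phi(m)/f\in\{2^{r-2},2^{r-1},2^r,2^{r+1}\}$ for every pair of degree $2$.
\end{theorem}

As in \cite{A04,M}, we start from the Stickelberger theorem and the nonvanishing of generalized Bernoulli numbers. They show that $F$ is cut out by the characters of $\Gamma$ lying outside a union of $r+1$ subgroups. We study this set through products $\prod(1-g_i)$ in the group ring. Such products come from the theory of coverings of abelian groups; see Szegedy~\cite{Sz}, and also Lettl and Sun~\cite{LS}. Once the problem is put in this form, the weaker inequality $\phi(m)\le2^ref$ also follows from the general bound for complements of unions of cosets in~\cite{Sa}. The exact results rest on an extremal choice of the $g_i$ (Section~\ref{sec:upper}), on Haj\'os' theorem (Section~\ref{sec:excl}), and on a construction that adds any number of primes to $m$ (Section~\ref{sec:constr}).

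\section{Preliminaries}\label{sec:pre}
\subsection{The field $F$}
Let $K=\Q(\zeta_m)$, $G=(\Z/m\Z)^\times$ and $H=\langle p\rangle$, so that $\Gamma=G/H$. For $a\in G$, let $\sigma_a\in\Gal(K/\Q)$ send $\zeta_m$ to $\zeta_m^a$. Write $m=m_1\cdots m_r$, where the $m_i$ are powers of distinct primes $p_i$. For $1\le i\le r$, let $I_i$ and $D_i$ be the images in $\Gamma$ of
\[
\{x\in G\mid x\equiv1\ (\mathrm{mod}\ m/m_i)\}\quad\text{and}\quad
\{x\in G\mid x\equiv p_i^j\ (\mathrm{mod}\ m/m_i)\text{ for some }j\},
\]
respectively. These are the inertia and decomposition groups of $p_i$, and the $I_i$ generate $\Gamma$. Let $\iota_i\in I_i$ be the class of the residue which is $-1$ modulo $m_i$ and $1$ modulo $m/m_i$. Let $\iota_0=\iota_1\cdots\iota_r$ be the class of $-1$, and put $D_0=\langle\iota_0\rangle$.

We identify each character of $\Gamma$ with a primitive Dirichlet character. We call $\chi\in\widehat\Gamma$ {\it essential} if it is nontrivial on each of $D_0,D_1,\ldots,D_r$. Equivalently, $\chi$ is odd and $\chi(p_i)\ne1$ for every $p_i$ not dividing its conductor.

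Let $[x]_m$ be the least nonnegative residue of $x$ modulo $m$, and put $S(x)=\sum_{j=0}^{f-1}[xp^j]_m$ for $x\in\Gamma$. The number $\tau=G_q(\eta_m)^m$ lies in the ring of integers $O_K$, and all its conjugates have absolute value $q^{m/2}$. By the Stickelberger theorem \cite[Section~11.2]{BEW}, there is a prime ideal $P$ over $p$ such that
\begin{equation}\label{eq:stick}
\tau O_K=\prod_{x\in\Gamma}\sigma_x^{-1}(P)^{S(x)}.
\end{equation}
For nontrivial $\chi\in\widehat\Gamma$ we have, by \cite[Lemma~4.3]{A10},
\begin{equation}\label{eq:bern}
\sum_{x\in\Gamma}S(x)\chi(x)=\sum_{x\in G}[x]_m\chi(x)=mB_{1,\chi}\prod_{i=1}^r(1-\chi(p_i)),
\end{equation}
where the generalized Bernoulli number $B_{1,\chi}$ is nonzero exactly when $\chi$ is odd.

The next proposition puts the criteria of \cite{A04} and \cite[Theorem~1.6, Proposition~3.5]{M} in a form valid for every degree.
\begin{proposition}\label{prop:field}
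Let $W$ be the intersection of the kernels of the essential characters, with $W=\Gamma$ if there are none. Let $F$ be the subfield of $K^H$ fixed by $W$. Then $G_q(\eta_m)^{2m^2}\in F$, and $F\subseteq\Q(G_q(\eta_m)^\ell)$ for every integer $\ell\ne0$.
\end{proposition}
\begin{proof}
The sum \eqref{eq:bern} is nonzero exactly for the essential characters. By Fourier inversion, $S(ax)=S(x)$ for all $x$ if and only if $aH\in W$. So by \eqref{eq:stick}, $W$ is the stabilizer of $\tau O_K$ in $\Gamma$.

If $aH\in W$, then $\sigma_a(\tau)/\tau$ is a unit all of whose conjugates have absolute value $1$. It is therefore a root of unity in $K$, and so $\tau^{2m}\in F$. Conversely, if $\sigma_a$ fixes $\tau^\ell$, then $aH\in W$. Hence $F\subseteq\Q(\tau^\ell)\subseteq\Q(G_q(\eta_m)^\ell)$.
\end{proof}
Thus $F$ and $W$ are as in the introduction, and {\it $e=[\Gamma:W]$ is the order of the group generated by the essential characters}. If $e>1$, then $\iota_0\notin W$ and $e$ is even. All these notions depend on $p$ only through $H$. By Dirichlet's theorem, every cyclic subgroup of $G$ occurs as $H$.

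\subsection{Two lemmas on finite abelian groups}
Characters are extended linearly to the group ring. The first lemma is a special case of the argument of Szegedy~\cite[Section~4]{Sz}.
\begin{lemma}\label{lem:unique}
Let $A=\langle x_1,\ldots,x_k\rangle$ be a finite abelian group such that $\beta=\prod_{i}(1-x_i)\ne0$ in $\Z[A]$. Assume that every character $\chi$ with $\chi(\beta)\ne0$ satisfies $\chi(x_i)=-1$ for all $i$. Then $|A|$ divides $2^k$, and $A=\{1,x_1\}\cdots\{1,x_k\}$.
\end{lemma}
\begin{proof}
There is exactly one such $\chi$, and $\chi(\beta)=2^k$. Fourier inversion gives $\beta=\frac{2^k}{|A|}\sum_{x\in A}\chi(x)x$. The coefficients are integers, and every $x\in A$ occurs in the expansion of $\beta$.
\end{proof}

We use the following case of Haj\'os' theorem~\cite{H}: if $A$ is abelian of order $2^k>1$ and $A=\{1,x_1\}\cdots\{1,x_k\}$, then some $x_i$ has order $2$. For elementary abelian groups, the next lemma is essentially the known fact that a matrix over $\F_2$ with all principal minors $1$ is triangular up to a permutation (cf.~\cite{MP}).
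\begin{lemma}\label{lem:flag}
Let $A$ be abelian of order $2^k>1$. Let $B_1,\ldots,B_k$ be nonempty subsets of $A$ such that $A=\{1,x_1\}\cdots\{1,x_k\}$ for every choice of $x_i\in B_i$. Then, after renumbering the $B_i$, there are subgroups $1=A_0\subset A_1\subset\cdots\subset A_k=A$ with $|A_j|=2^j$ and $B_j\subseteq A_j\setminus A_{j-1}$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being clear. If $x\in B_v$ has order $2$, the images of the other $B_i$ in $A/\langle x\rangle$ satisfy the hypothesis. So there is a chain of subgroups $A_j$ of order $2^j$ with $A_1=\langle x\rangle$ such that the sets $B_i$, $i\ne v$, lie in some order in $A_2\setminus A_1,\ldots,A_k\setminus A_{k-1}$. Call it an $x$-chain. It therefore suffices to show that some $B_i$ consists of a single element of order $2$. Suppose not.

By Haj\'os' theorem, there is $v$ such that all elements of $B_v$ have order $2$. Let $x\in B_v$. An $x$-chain gives $w\ne v$ with $B_w\subseteq A_2\setminus A_1=\{y,xy\}$. Either $y^2=x$, or $y^2=1$ and then $B_w=\{y,xy\}$ by our supposition. In both cases $x\in B_wB_w$. Hence $B_v\subseteq\bigcup_{w\ne v}B_wB_w$.

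Now fix one of these chains. It satisfies $B_wB_w\subseteq A_{k-1}$ for all $w\ne v$, so $B_v\subseteq A_{k-1}$. Thus $A_{k-1}$ contains $k-1$ of the sets $B_i$, and by counting they satisfy the hypothesis in $A_{k-1}$. By induction one of them is a single element of order $2$, a contradiction.
\end{proof}

\section{Upper bounds}\label{sec:upper}
In this section and the next, we assume that $e>1$. For $\bg=(g_0,\ldots,g_r)\in D_0\times\cdots\times D_r$, put
\[
\alpha(\bg)=\prod_{i=0}^r(1-g_i)\in\Z[\Gamma].
\]
Any character not vanishing on $\alpha(\bg)$ is essential, and hence trivial on $W$. Therefore
\begin{equation}\label{eq:inv}
w\,\alpha(\bg)=\alpha(\bg)\qquad\text{for all }w\in W.
\end{equation}
We call $\bg$ {\it admissible} if $\alpha(\bg)\ne0$, that is, if some character is nontrivial on every $g_i$. Admissible tuples exist because essential characters do. If $\bg$ is admissible, then $g_0=\iota_0$ and no $g_i$ lies in $W$. Moreover $W\subseteq\langle g_0,\ldots,g_r\rangle$, since the support of $\alpha(\bg)$ is nonempty and stable under $W$.

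Let $J=\langle\iota_1,\ldots,\iota_r\rangle$. The residues defining the $\iota_i$ generate an elementary abelian subgroup of $G$, of order $2^{r-1}$ if $m\equiv2\pmod4$ and of order $2^r$ otherwise. It meets the cyclic group $H$ in at most two elements. Hence
\begin{equation}\label{eq:J}
|J|\ge2^{r-2},\quad\text{with equality only if }m\equiv2\pmod4.
\end{equation}

Let $\nu(\bg)$ be the number of $i\ge1$ with $g_i=\iota_i$, and let $\nu_0$ be its maximum over all admissible tuples. We call an admissible $\bg$ {\it reduced} if $\nu(\bg)=\nu_0$ and no entry can be replaced by one of its powers of smaller order without destroying admissibility. Any admissible tuple with $\nu(\bg)=\nu_0$ can be made reduced by replacing entries by their powers, and this does not change the entries with $g_i=\iota_i$.

\begin{lemma}\label{lem:reduced}
Let $\bg$ be reduced and $\Lambda=\langle g_0,\ldots,g_r\rangle$. Let $\Lambda_2$ be the Sylow $2$-subgroup of $\Lambda$, and let $T$ be the set of $i$ for which $g_i$ has odd order. Then the following hold.
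\begin{itemize}
\item[(1)] $WJ\subseteq\Lambda$.
\item[(2)] The order of $g_i$ is a power of a prime $s_i$, and $\chi(g_i)$ has order $s_i$ whenever $\chi(\alpha(\bg))\ne0$.
\item[(3)] $|\Lambda_2|\le2^{r+1-|T|}$ and $|\Lambda_2^2|\le2^{3-|T|}$. In particular, $|T|\le3$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We know that $W\subseteq\Lambda$. Suppose that $\iota_j\notin\Lambda$. The element $\beta=\prod_{i\ne j}(1-g_i)$ of $\Z[\Lambda]$ is nonzero, and $\beta$ and $\iota_j\beta$ have disjoint supports. So replacing $g_j$ by $\iota_j$ gives an admissible tuple with larger $\nu$, a contradiction.

(2) Let $\chi(\alpha(\bg))\ne0$, and let $s$ be a prime dividing the order of $g_i$. Since $g_i$ cannot be replaced by $g_i^s$, we have $\chi(g_i)^s=1\ne\chi(g_i)$. This determines $s$.

(3) By (2), $\Lambda=\Lambda_2\times\Lambda'$, where $\Lambda_2=\langle g_i\mid i\notin T\rangle$ and $\Lambda'=\langle g_i\mid i\in T\rangle$. So a character of $\Lambda_2$ that is nontrivial on each $g_i$, $i\notin T$, extends to a character of $\Gamma$ not vanishing on $\alpha(\bg)$. By (2), it sends these $g_i$ to $-1$. Lemma~\ref{lem:unique} now gives $|\Lambda_2|\le2^{r+1-|T|}$. The kernel of squaring on $\Lambda_2$ contains $J$, so the second inequality follows from \eqref{eq:J}.
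\end{proof}

\begin{proposition}\label{prop:W}
One of the following holds.
\begin{itemize}
\item[(1)] $|W|$ divides $2^r$ and $|W^2|\le8$.
\item[(2)] $|W|\le3\cdot2^{r-3}$, $W^2\cong C_3$ and $e>2$.
\end{itemize}
\end{proposition}
\begin{proof}
We keep the notation of the last proof, and write $W=W_2\times W'$ with $W_2\subseteq\Lambda_2$ and $W'\subseteq\Lambda'$. As $\iota_0\in\Lambda_2\setminus W$, we have $|W_2|\le2^{r-|T|}$, and also $|W_2^2|\le2^{3-|T|}$. If $W'=1$, then (1) holds.

Assume that $d=|W'|>1$. There are $N=|\Lambda'|(1-1/d)$ characters of $\Lambda'$ that are nontrivial on $W'$. Each of them is trivial on some $g_i$, $i\in T$, since otherwise it would extend to an essential character. The number of them that are trivial on a given $g_i$ is
\[
\frac{|\Lambda'|}{|\langle g_i\rangle|}\left(1-\frac{|W'\cap\langle g_i\rangle|}{d}\right)\le\frac N3.
\]
Since $|T|\le3$, it follows that $|T|=3$, that each $g_i$, $i\in T$, has order $3$, and that the three sets of characters just counted are disjoint. For distinct $i,j\in T$, disjointness means that $W'\subseteq\langle g_i,g_j\rangle$. As $g_i\notin W'$, we get $d=3$. Also $W_2^2=1$ and $|W_2|\le2^{r-3}$. By Lemma~\ref{lem:reduced}~(2) some essential character has order divisible by $3$, so $e>2$.
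\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:bound}]
We have $\phi(m)/f=e|W|$. If $r=1$, then $D_1=\Gamma$ and all odd characters of $\Gamma$ are essential. They generate $\widehat\Gamma$, so $W=1$. In general, Proposition~\ref{prop:W} gives $|W|\le2^{r-1}$ or $|W|=2^r$. It remains to show that $|W|=2^r$ implies $e=2$.

Let $\bg$ be admissible. By \eqref{eq:inv} and $\iota_0\alpha(\bg)=-\alpha(\bg)$, the support of $\alpha(\bg)$ contains a coset of the group $\langle W,\iota_0\rangle$ of order $2^{r+1}$. The support lies in $\{1,g_0\}\cdots\{1,g_r\}$, which has at most $2^{r+1}$ elements and contains $1$. So this set equals $\langle W,\iota_0\rangle$, and every $g_i$ lies in that group. For a fixed essential $\chi$, we may take any $g_i\in D_i\setminus\ker\chi$, and these elements generate $D_i$. Hence $\Gamma=\langle W,\iota_0\rangle$ and $e=2$.
\end{proof}

\section{Exclusion of the group $C_2\times C_2\times C_2$}\label{sec:excl}
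Proposition~\ref{prop:W} leaves eight possibilities for $W^2$. In this section we rule out one of them.
\begin{proposition}\label{prop:excl}
The group $W^2$ is not isomorphic to $C_2\times C_2\times C_2$.
\end{proposition}
\begin{proof}
Suppose that it is. Let $\bg$ be any reduced tuple. Then $T=\emptyset$, and equality holds throughout the proof of Lemma~\ref{lem:reduced}~(3). Thus $|\Lambda|=2^{r+1}$, $\Lambda^2=W^2$, and the kernel of squaring on $\Lambda$ is $J$, of order $2^{r-2}$. It follows that $\Lambda=WJ$. In particular, {\it all reduced tuples generate the same group $\Lambda$}. By \eqref{eq:J} we may assume that $m_1=2$. Then every $I_i$ is cyclic. Also $r\ge5$, since $\Lambda^2\subseteq J$. We fix a reduced $\bg$.

\smallskip
{\bf Step 1: $\Lambda=\Gamma$.} Otherwise there are $v\ge1$ and $x\in I_v\setminus\Lambda$. Put $\beta=\prod_{i\ne v}(1-g_i)$ and $A=\langle g_i\mid i\ne v\rangle$. By \eqref{eq:inv}, $W$ fixes $\beta-x\beta$. The two terms are supported in different cosets of $\Lambda\supseteq W$, so $W$ fixes $\beta$. Hence $\Lambda^2\subseteq W\subseteq A$, and every character of $A$ not vanishing on $\beta$ is trivial on $\Lambda^2$. By Lemma~\ref{lem:unique}, $|A|\le2^r$. Thus $A\ne\Lambda=WJ$, so $g_v\notin A$ and $J\not\subseteq A$. Since $\iota_1\cdots\iota_r=g_0\in A$, there is $j\ge1$ with $j\ne v$ and $\iota_j\notin A$. In particular, $g_j\ne\iota_j$.

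Form $\bg'$ from $\bg$ by replacing $g_j$ by $\iota_j$ and $g_v$ by $x$. As $\iota_j\in\Lambda\setminus A$ and $x\notin\Lambda$, the argument with disjoint supports in Lemma~\ref{lem:reduced}~(1), used twice, shows that $\bg'$ is admissible. The maximality of $\nu_0$ forces $g_v=\iota_v$ and $\nu(\bg')=\nu_0$. Now $\iota_v\notin\Lambda^2$, so the cyclic $2$-group $I_v\cap\Lambda$ equals $\{1,\iota_v\}$. When $\bg'$ is made reduced, its $v$th entry becomes a nontrivial power of $x$ lying in $\Lambda$, which must be $\iota_v$. The resulting tuple has $\nu>\nu_0$, a contradiction.

\smallskip
{\bf Step 2: two subgroups of small index.} Now $\Gamma$ has order $2^{r+1}$ and exponent $4$, and $\Gamma^2\subseteq W$. Let $\chi_0$ be the character with $\chi_0(g_i)=-1$ for all $i$. For $1\le i\le r$, put
\[
B_i=\begin{cases}\{\iota_i\}&\text{if }g_i=\iota_i,\\ D_i\setminus\ker\chi_0&\text{otherwise.}\end{cases}
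\]
In the first case $\iota_i\notin\Gamma^2$, so $\langle B_i\rangle=I_i$. In the second case, which includes $i=1$, we have $\langle B_i\rangle=D_i\supseteq I_i$.

Any tuple $(\iota_0,x_1,\ldots,x_r)$ with $x_i\in B_i$ is admissible and has $\nu=\nu_0$. It is reduced because $x_i^2\in W$. So it generates $\Gamma$, and $\Gamma=\{1,\iota_0\}\{1,x_1\}\cdots\{1,x_r\}$ by Lemma~\ref{lem:unique}. Apply Lemma~\ref{lem:flag} to $\Gamma/\langle\iota_0\rangle$. We obtain indices $u\ne v$ and subgroups $\Gamma'\supset\Gamma''\ni\iota_0$, of index $2$ and $4$ in $\Gamma$, such that
\[
B_i\subseteq\Gamma'\quad(i\ne u),\qquad B_i\subseteq\Gamma''\quad(i\ne u,v).
\]

\smallskip
{\bf Step 3: the contradiction.} The character $\lambda$ with kernel $\Gamma'$ is trivial on $I_i$ for $i\ne u$. So $u\ne1$, and $\lambda$ is the Legendre symbol modulo $p_u$. It is trivial on $D_0$ and $D_1$, so $\lambda(-1)=\lambda(2)=1$ and $p_u\equiv1\pmod8$. No other $p_i$ is $1$ modulo $8$. Indeed, for each such prime the residue defining $\iota_i$ is a fourth power in $G$, and hence is the unique element of order $2$ in $H$.

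Let $V$ be the group of values at $p$ of the Dirichlet characters modulo $m/m_u$. Since $|\Gamma/\Gamma^2|=2^{r-2}<|G/G^2|$, the prime $p$ is a nonresidue modulo some odd $p_i$. Here $i\ne u$ because $\lambda(p)=1$, and so $-1\in V$. Let $\omega$ be a character of order $8$ modulo $p_u$. Then $\omega(p)^4=\lambda(p)=1$. Also $\omega(p)\notin V$, since otherwise $\Gamma$ would have a character of order divisible by $8$. Hence $\omega^2(p)=-1$ and $\sqrt{-1}\notin V$. In particular, $p$ is a quadratic residue modulo each $p_i\equiv5\pmod8$.

Finally, take a character $\theta\ne1,\lambda$ of $\Gamma/\Gamma''$. It is even, and $\theta=\theta_u\theta_v$, where $\theta_u$ and $\theta_v$ are characters modulo $m_u$ and $m_v$ of order dividing $4$. The character $\theta_u$ is a power of $\omega^2$ and so is even. Hence $\theta_v$ is even. So either $\theta_v=1$, or $p_v\equiv5\pmod8$ and $\theta_v$ is the Legendre symbol. In both cases $\theta_v(p)=1$, whence $\theta_u(p)=1$ and $\theta_u\in\{1,\lambda\}$. Therefore $\theta_v\ne1$, $v\ne1$ and $\theta(2)=\theta_v(2)=-1$. This contradicts $D_1\subseteq\Gamma''$.
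\end{proof}

Propositions~\ref{prop:W} and \ref{prop:excl} show that $W^2$ is one of the groups in Theorem~\ref{thm:W}. If $e=2$, then $\Gamma=\langle\iota_0\rangle\times W$, and $|W|$ divides $2^r$ by Proposition~\ref{prop:W}. So $\Gamma$ is one of the groups in Theorem~\ref{thm:quad}, and $2^{r-2}\le|\Gamma|\le2^{r+1}$ by \eqref{eq:J}. Only the existence assertions of the three theorems remain.

\section{Constructions}\label{sec:constr}
\subsection{Adding primes to the modulus}
The following lemma lets us make $r$ as large as we like while keeping control of the essential characters.
\begin{lemma}\label{lem:chain}
Let $m_0>2$, and let $H_0$ be a cyclic subgroup of $(\Z/m_0\Z)^\times$ of odd order $f_0$, with quotient $\Gamma_0$. Let $c$ be an integer prime to $m_0$ such that $\gcd(c-1,m_0,f_0)=1$, and such that $c\equiv3\pmod4$ if $4\mid m_0$. Then, for each $t\ge1$, there is a pair $(m,p)$ with $m=m_0\ell_1\cdots\ell_t$, the $\ell_j$ being distinct primes not dividing $m_0$, such that
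\begin{itemize}
\item[(1)] $\Gamma\cong\Gamma_0\times(\Z/2\Z)^{t-1}$ and $f$ is even;
\item[(2)] the essential characters of $\Gamma$ are exactly the essential characters $\chi$ of $\Gamma_0$ with $\chi(c)\ne1$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a prime $\ell_t>m_0f_0$ which is $c$ modulo $m_0$, and $-1$ modulo $4$ and modulo each prime dividing $f_0$ but not $m_0$. For $j=t-1,\ldots,1$ in turn, choose a prime $\ell_j$ with
\[
\ell_j\equiv1\pmod{\ell_{j+1}},\qquad
\ell_j\equiv-1\quad\Bigl(\mathrm{mod}\ 4m_0f_0\prod_{k>j}(\ell_k-1)\prod_{k>j+1}\ell_k\Bigr).
\]
This is possible because $\ell_{j+1}$ exceeds every prime divisor of the second modulus. The numbers $f_0,(\ell_1-1)/2,\ldots,(\ell_t-1)/2$ are odd and pairwise coprime.

Take a prime $p$ that generates $H_0$ modulo $m_0$, is a primitive root modulo $\ell_1$, and generates the squares modulo each $\ell_j$, $j\ge2$. These groups have pairwise coprime orders, so $H$ is their direct product. This proves (1).

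Let $\lambda_j$ be the Legendre symbol modulo $\ell_j$, which is odd. The characters of $\Gamma$ are $\chi=\chi'\prod_j\lambda_j^{y_j}$ with $\chi'\in\widehat\Gamma_0$, $y_j\in\{0,1\}$ and $y_1=0$. Suppose that $\chi$ is essential and that $y_1=\cdots=y_j=0$ for some $j<t$. Then
\[
1\ne\chi(\ell_j)=\chi'(-1)\prod_{k>j+1}(-1)^{y_k}=\chi(-1)(-1)^{y_{j+1}}=-(-1)^{y_{j+1}},
\]
so $y_{j+1}=0$. By induction, $\chi=\chi'$. Since $\chi'(\ell_j)=\chi'(-1)$ for $j<t$ and $\chi'(\ell_t)=\chi'(c)$, we obtain (2).
\end{proof}

Taking $m_0=3$, $H_0=1$ and $c=-1$, we get pairs of degree $2$ with $\Gamma\cong(\Z/2\Z)^t$. This is the case $\Delta=1$ of Theorem~\ref{thm:quad}.

\subsection{Equality in Theorem~\ref{thm:bound}, and cyclic $\Delta$}
Let $n\ge2$ be even, and take a prime $q_1\equiv n+1\pmod{2n}$. The $n$th powers modulo $q_1$ form a group of odd order $(q_1-1)/n$. With $m=q_1$ and this group as $H$, we get $e=|\Gamma|=n$. This gives equality for $r=1$.

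Now let $n\ge4$, and choose a prime $q_0$ with
\[
q_0\equiv3\pmod8,\qquad q_0\equiv1\pmod{q_1},\qquad q_0\equiv-1\pmod{(q_1-1)/n}.
\]
Let $m_0=q_0q_1$, and let $H_0$ be the product of the squares modulo $q_0$ and the $n$th powers modulo $q_1$. It is cyclic of odd order, and $\Gamma_0\cong C_2\times C_n$. The group $\widehat\Gamma_0$ is generated by the Legendre symbol $\lambda$ modulo $q_0$ and a character $\theta$ of order $n$ modulo $q_1$. Both are odd, $\theta(q_0)=1$, and $\lambda(q_1)=(-1)^{n/2}$ by quadratic reciprocity. So the essential characters of $\Gamma_0$ are
\begin{equation}\label{eq:ess1}
\lambda\theta^b\quad(0<b<n,\ 2\mid b),\qquad\text{together with $\lambda$ if }4\nmid n.
\end{equation}
If $4\mid n$, choose an odd $c$ with $\lambda(c)=\theta^2(c)=-1$. Lemma~\ref{lem:chain} then gives pairs with $r=t+2$, $\Gamma\cong(\Z/2\Z)^t\times C_n$, and essential characters
\begin{equation}\label{eq:ess2}
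\lambda\theta^b\quad(0<b<n,\ 4\mid b).
\end{equation}

{\bf Degree $2$.} For $n=4$, the list \eqref{eq:ess1} consists of $\lambda\theta^2$ alone. This gives equality for $r=2$, as in \cite[Theorem~5.6]{M}. Applying Lemma~\ref{lem:chain} to it with $c=-1$ gives $\Delta=C_4$. For $n=8$, the list \eqref{eq:ess2} consists of $\lambda\theta^4$ alone. This gives $\Delta=C_8$, and $|\Gamma|=2^{r+1}$ for every $r\ge3$.

For $n=16$, take $q_1=17$ and replace $m_0$ by $2q_0q_1$. This does not change $\Gamma_0$, but it adds the condition $\chi(2)\ne1$ to \eqref{eq:ess2}. As $2$ has order $8$ modulo $17$, we have $\theta^4(2)=-1=\lambda(2)$. So only $\lambda\theta^8$ remains, which gives $\Delta=C_{16}$.

{\bf Degree $4$.} Apply Lemma~\ref{lem:chain} with $m_0=16$, $H_0=1$ and $c=7$. An odd character $\chi$ modulo $16$ satisfies $\chi(7)=-\chi(3)^2$, so exactly the two odd quadratic characters remain. Hence $e=4$, $r=t+1$ and $|\Gamma|=2^{t+2}=2^{r-1}e$. This covers every $r\ge2$.

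{\bf Degree $e\ge6$.} For $n=e$, the characters \eqref{eq:ess1} generate the group $\langle\lambda,\theta^2\rangle$ of order $e$, and $|\Gamma_0|=2e$. This covers $r=2$. For $n=2e$, the characters \eqref{eq:ess2} generate the group $\langle\lambda,\theta^4\rangle$ of order $e$, and $|\Gamma|=2^{t+1}e=2^{r-1}e$. This covers every $r\ge3$ and completes the proof of Theorem~\ref{thm:bound}.

\subsection{The cases $\Delta=C_4\times C_4$ and $\Delta=C_4\times C_8$}
Let $(q_1,q_2,n)$ be $(5,29,4)$ or $(37,41,8)$. Choose a prime $q_0$ which is $1$ modulo $q_1q_2$ and $-1$ modulo $(q_1-1)(q_2-1)$. In particular, $q_0\equiv7\pmod8$. Put $m_0=q_0q_1q_2$ if $n=4$, and $m_0=2q_0q_1q_2$ if $n=8$. The elements of odd order in $(\Z/m_0\Z)^\times$ form a cyclic group $H_0$, and $\Gamma_0\cong C_2\times C_4\times C_n$.

The group $\widehat\Gamma_0$ is generated by odd characters $\lambda,\theta_1,\theta_2$ modulo $q_0,q_1,q_2$, of orders $2,4,n$. They satisfy
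\begin{equation}\label{eq:values}
\theta_1(q_0)=\theta_2(q_0)=\lambda(q_1)=\lambda(q_2)=\theta_1^2(q_2)=\theta_2^2(q_1)=1.
\end{equation}
For the last two values, note that $q_2\equiv2^2\pmod{q_1}$, $5\equiv11^2\pmod{29}$ and $37\equiv10^4\pmod{41}$. Let $c$ be $-1$ modulo $2q_0q_1$ and $16$ modulo $q_2$. The order of $16$ modulo $q_2$ is $7$ or $5$, so $\theta_2(c)=1$.

Let $\chi=\lambda^a\theta_1^b\theta_2^d$ be essential with $\chi(c)\ne1$, where $0\le a<2$, $0\le b<4$ and $0\le d<n$. The condition at $q_0$ gives $a=1$. Then $\chi(c)=-(-1)^b$, so $b$ is even, and $d$ is even because $\chi$ is odd. By \eqref{eq:values}, the conditions at $q_1$ and $q_2$ say that $b\ne0$ and $d\ne0$. For $n=4$, this leaves exactly $\lambda\theta_1^2\theta_2^2$. For $n=8$, we also need $\chi(2)\ne1$. We have $\lambda(2)=1$ and $\theta_1^2(2)=-1$, and $\theta_2^2(2)=-1$ since $2^{10}\equiv-1\pmod{41}$. This leaves exactly $\lambda\theta_1^2\theta_2^4$.

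In both cases Lemma~\ref{lem:chain} gives pairs of degree $2$ with $\Gamma\cong(\Z/2\Z)^t\times C_4\times C_n$ for all $t\ge1$. This completes the proof of Theorem~\ref{thm:quad}.

\subsection{The case $W^2\cong C_3$}
In degree $2$ we have $W^2=\Gamma^2$, so the six $2$-groups in Theorem~\ref{thm:W} occur by Theorem~\ref{thm:quad}. To obtain $C_3$, choose primes $q_0$ and $q_1$ with
\begin{gather*}
q_0\equiv-1\pmod{8\cdot77\cdot463},\\
q_1\equiv1\pmod{463},\qquad q_1\equiv-1\pmod{4\cdot77q_0(q_0-1)}.
\end{gather*}
Let $m=2\cdot7\cdot463\,q_0q_1$, and let $p$ have orders $2$, $154$, $(q_0-1)/2$, $(q_1-1)/2$ modulo $7$, $463$, $q_0$, $q_1$, respectively. The last three orders are pairwise coprime, so $|\Gamma|=72$. The characters of $\Gamma$ are
\[
\chi=\lambda_0^a\lambda_1^b\rho^d\kappa_1^i\kappa_2^j\qquad(a,b,d\in\Z/2\Z,\ i,j\in\Z/3\Z).
\]
Here $\lambda_0,\lambda_1$ are the Legendre symbols modulo $q_0,q_1$, the character $\rho$ is the Jacobi symbol modulo $7\cdot463$, and $\kappa_1,\kappa_2$ are cubic characters modulo $7$ and $463$. We have $463\equiv1\pmod7$, and $7^{77}\equiv-1$ and $2^{154}\equiv21$ modulo $463$. Hence $\kappa_1(463)=\kappa_2(7)=1$, and we can normalize $\kappa_1(2)=\kappa_2(2)=\zeta_3$.

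Let $\chi$ be essential. By quadratic reciprocity $\lambda_1(q_0)=1$, and $\rho,\kappa_1,\kappa_2$ are even and take the value $1$ at $q_0$. So $a=1$, and then $b=0$ as $\chi$ is odd. Next, $\chi(q_1)=-(-1)^d$ gives $d=0$. Since $\lambda_0(7)=\lambda_0(463)=\lambda_0(2)=1$, the remaining conditions say that $i$, $j$ and $i+j$ are all nonzero. Thus the essential characters are $\lambda_0(\kappa_1\kappa_2)^{\pm1}$. Hence $e=6$ and $W\cong C_2\times C_2\times C_3$. This completes the proof of Theorem~\ref{thm:W}.

\section{Concluding remarks}
Corollary~\ref{cor:finite} and Theorem~\ref{thm:quad} settle Problems~6.1 and 6.2 of~\cite{M}. For Problem~6.3, the bound $\phi(m)\le2^{r+1}f$ in degree $2$ is attained with $f$ even for every $r\ge3$. It also reduces the classification for small $f$ to a short search. Indeed, $\phi(m)/f$ is a power of $2$ and $\prod_i(\phi(m_i)/2)\le2f$, which gives $m\le120$, $510$ and $840$ for $f=2$, $4$ and $6$. These values lie within the range $m\le1000$ tabulated in~\cite{M}.

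We have not addressed the explicit evaluation of the Gauss sums \cite[Problem~6.4]{M}. Also, while our bound is exact for each $r$, in terms of $f$ alone it determines only the exponent: for fixed even $e$, the ratio $m/f$ is unbounded and is at most $f^{o(1)}$.
\begin{problem}
For fixed even $e$, determine the maximal order of $m/f$ as $f\to\infty$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{ADKT} M. Adrian, J. Diamond, K. Kramer, G. K.-F. Tam, Distinguishing Gauss sums, arXiv:2609.28211.
\bibitem{A04} N. Aoki, A finiteness theorem on pure Gauss sums, {\it Comment. Math. Univ. St. Pauli} {\bf 53} (2004), 145--168.
\bibitem{A10} N. Aoki, On multi-quadratic Gauss sums, {\it Comment. Math. Univ. St. Pauli} {\bf 59} (2010), 97--117.
\bibitem{BEW} B. C. Berndt, R. J. Evans, K. S. Williams, {\it Gauss and Jacobi Sums}, Wiley, New York, 1998.
\bibitem{E81} R. J. Evans, Pure Gauss sums over finite fields, {\it Mathematika} {\bf 28} (1981), 239--248.
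\bibitem{H} G. Haj\'os, \"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter, {\it Math. Z.} {\bf 47} (1941), 427--467.
\bibitem{LS} G. Lettl, Z.-W. Sun, On covers of abelian groups by cosets, {\it Acta Arith.} {\bf 131} (2008), 341--350.
\bibitem{MP} M. Masuda, T. E. Panov, Semifree circle actions, Bott towers and quasitoric manifolds, {\it Sb. Math.} {\bf 199} (2008), 1201--1223.
\bibitem{M} K. Momihara, Powers of Gauss sums in quadratic fields, arXiv:2011.14528.
\bibitem{Sa} B. Sambale, On the complement of a union of cosets, arXiv:2609.09052.
\bibitem{Sz} B. Szegedy, Coverings of abelian groups and vector spaces, {\it J. Combin. Theory Ser. A} {\bf 114} (2007), 20--34; arXiv:math/0411244.
\bibitem{YX10} J. Yang, L. Xia, Complete solving of explicit evaluation of Gauss sums in the index $2$ case, {\it Sci. China Math.} {\bf 53} (2010), 2525--2542.
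\end{thebibliography}

\end{document}
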